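\documentclass{gtart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PSL{PSL_2(\C)}
\DeclareMathOperator{\vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Volume Maximisation and Positively Oriented Ideal Tetrahedra\\ in Closed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simplicial triangulation of a closed, orientable 3--manifold is a geometric ideal triangulation of a complete hyperbolic cone-manifold whose cone angles are multiples of $\pi.$ The volume is at least $1/16$ per tetrahedron. The proof combines Luo's volume maximisation with a formula expressing the signature of the Hessian of the volume through the orientations of the tetrahedra. The same formula determines the Morse index of the hyperbolic structure of a closed 3--manifold as a critical point of the volume.
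\end{abstract}

\maketitle


\section{Introduction}

Let $M$ be a closed, oriented, triangulated 3--manifold. Following Thurston \cite{Th}, give each tetrahedron the shape of an ideal hyperbolic tetrahedron by labelling its three pairs of opposite edges with $z,$ $\frac{1}{1-z}$ and $\frac{z-1}{z},$ where $z\in\C\setminus\{0,1\}.$ The \emph{hyperbolic gluing equations} ask that the labels $z_1,\ldots,z_k$ around each edge satisfy
\begin{equation}\label{eq:thurston}
z_1\cdots z_k=1.
\end{equation}
A tetrahedron is \emph{positive}, \emph{flat} or \emph{negative} according to the sign of the imaginary part of $z.$ The shapes can be glued to a metric without folding or collapsing only if all tetrahedra have the same orientation.

Luo, Tillmann and Yang \cite{LTY} showed that if $M$ is hyperbolic and all edges are essential, then some solution of (\ref{eq:thurston}) has the discrete and faithful representation as its holonomy. They also showed that on a closed manifold no solution has only positive tetrahedra (\cite{LTY}, Proposition 4.2). For cusped hyperbolic manifolds, Ge \cite{Ge} recently proved that a suitably chosen triangulation has a positive solution, but a triangulation given in advance need not have one.

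Our main result is that these difficulties disappear when (\ref{eq:thurston}) is only required up to sign:
\begin{equation}\label{eq:signed}
z_1\cdots z_k=\pm 1.
\end{equation}
No hypothesis on the topology of $M$ is needed, and the triangulation is not modified.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, oriented 3--manifold with a simplicial triangulation having $n$ tetrahedra. Then the equations (\ref{eq:signed}) have a solution in which every tetrahedron is positive. These tetrahedra glue to a complete hyperbolic cone metric on the complement of the vertices. Every cone angle is a positive integer multiple of $\pi,$ and the volume is at least $n/16.$
\end{theorem}

By the result of \cite{LTY} just quoted, $\pi$ cannot be replaced by $2\pi.$ The volume bound has the right order, since an ideal tetrahedron has volume less than $1.015.$ Some condition on the triangulation is necessary, as an edge of degree one shows. The condition we really use is called \emph{flexibility} below (Definition~\ref{def:flexible}). It says that no solution of Haken's normal surface equations has exactly one or two non-zero quadrilateral coordinates. Theorem~\ref{thm:general} is the general statement; it allows semi-simplicial triangulations, vertex links of any genus, and other cone angles prescribed modulo $\pi.$

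The closest earlier work is due to Luo \cite{Lu}. Extending the method of Casson and Rivin \cite{Ri, FG}, he maximised the volume over the compact space of circle-valued angle structures. He proved that a maximum gives either a solution of (\ref{eq:signed}) or a solution of Haken's equations of the kind just described. His theorem says nothing about the orientations of the tetrahedra, and the new point here is that the maximum is positive.

Luo proposed this maximisation as a way to find the hyperbolic structure of a closed manifold (\cite{Lu}, Section 1.2). A counterexample to his accompanying conjectures was recently found by Guo \cite{Gu}. Positivity shows that the proposal fails on every flexible triangulation, and identifies what the maximum produces instead:

\begin{corollary}\label{cor:luo}
Let $M$ be a closed, oriented 3--manifold with a flexible triangulation. Every circle-valued angle structure of maximal volume determines a complete hyperbolic cone metric on the complement of the vertices, in which at least four edge ends at each vertex have cone angle $\pi.$ In particular, its shapes do not solve (\ref{eq:thurston}). They lift to a positive solution of (\ref{eq:thurston}) on a finite cover of $M$ branched over the 1--skeleton, with branching index at most two along each edge.
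\end{corollary}

The hyperbolic structure is nevertheless a critical point of the volume, and our second theorem says what kind. It also covers \emph{spun triangulations} of $M,$ that is, ideal triangulations of the complement of a geodesic link, with shapes whose holonomy is that of $M.$

\begin{theorem}\label{thm:index}
Let $M$ be a closed, oriented, hyperbolic 3--manifold, and let $Z$ be a solution of (\ref{eq:thurston}) whose holonomy is that of $M.$ Suppose that $Z$ has $n_+$ positive, $n_-$ negative and no flat tetrahedra.
\begin{enumerate}
\item Suppose that $Z$ is defined on a triangulation of $M$ with $\nu$ vertices. Then $\arg Z$ is a critical point of the volume on the angle assignments with the same edge sums. The Hessian has $n_--\nu$ positive eigenvalues, $n_+-\nu$ negative eigenvalues and nullity $2\nu.$ In particular, there are at least as many negative tetrahedra as vertices.
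\item Suppose that $Z$ is a spun triangulation. Then $\arg Z$ is a non-degenerate critical point of the volume on the angle assignments with the same edge sums and the same angular holonomy along the meridians. The Hessian has exactly $n_-$ positive eigenvalues. In particular, $\arg Z$ is a local maximum if and only if all tetrahedra are positive.
\end{enumerate}
\end{theorem}

The algebraic input is the symplectic property of the gluing equations found by Neumann and Zagier \cite{NZ}. They, and later Choi \cite{Ch}, combined it with positivity of all shapes to prove smoothness of the solution set. We use it in the opposite direction, to deduce the orientations from the Hessian. We do not decide whether every closed hyperbolic 3--manifold has a positive spun triangulation. The manifold Vol3 is conjectured to have none; see Futer, Purcell and Schleimer \cite{FPS}.

The plan is as follows. Section~\ref{sec:hessian} contains the signature formula. Section~\ref{sec:max} treats the maxima of the volume, and Section~\ref{sec:solutions} relates critical points to shapes and cone metrics. The results stated above are proved in Section~\ref{sec:proofs}.


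\section{The Hessian of the volume of ideal tetrahedra}
\label{sec:hessian}

The aim of this section is Lemma~\ref{lem:signature}. It concerns a finite collection of tetrahedra and makes no reference to a gluing.


\subsection{Angles modulo $\pi$}

The Lobachevsky function
\begin{equation}\label{eq:lob}
\Lambda(x)=-\int_0^x\ln|2\sin t|\,dt=\frac12\sum_{m\ge1}\frac{\sin 2mx}{m^2}
\end{equation}
is continuous, odd and $\pi$--periodic. Away from $\pi\Z$ it is smooth, with $\Lambda''(x)=-\cot x.$

Consider a tetrahedron carrying real numbers $a_1,a_2,a_3$ with sum in $\pi\Z.$ Its \emph{volume} is $\Lambda(a_1)+\Lambda(a_2)+\Lambda(a_3).$ We call it \emph{degenerate} if some $a_i$ lies in $\pi\Z$; its volume is then zero. Otherwise, let $\alpha_i\in(0,\pi)$ be congruent to $a_i$ modulo $\pi.$ The sum of the $\alpha_i$ is $\pi$ or $2\pi,$ and we call the tetrahedron \emph{positive} or \emph{negative} respectively. A positive tetrahedron determines an ideal hyperbolic tetrahedron with dihedral angles $\alpha_i,$ and by Milnor's formula the two volumes agree. If the $a_i$ are the arguments of $z,$ $\frac{1}{1-z}$ and $\frac{z-1}{z}$ for a non-real $z,$ then positive and negative have the same meaning as in the introduction.

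The variations of the angles form the plane $\{v\in\R^3\mid v_1+v_2+v_3=0\}.$ It carries the symplectic form
$$\omega(u,v)=u_1v_2-u_2v_1,$$
which is invariant under cyclic permutation of the indices. For $w\in\R^3$ put
$$\iota(w)=(w_2-w_3,\ w_3-w_1,\ w_1-w_2).$$
Then for each $v$ in the plane,
\begin{equation}\label{eq:iota}
\omega(\iota(w),v)=w_1v_1+w_2v_2+w_3v_3.
\end{equation}
For a non-degenerate tetrahedron write $c_i=\cot a_i,$ and define
\begin{equation}\label{eq:gJ}
g(u,v)=\sum_i c_iu_iv_i,\qquad Ju=\iota(c_1u_1,c_2u_2,c_3u_3).
\end{equation}
The Hessian of the volume is $-g,$ and $g(u,v)=\omega(Ju,v)$ by (\ref{eq:iota}).

\begin{lemma}\label{lem:one}
We have $J^2=-1,$ and $J$ preserves $\omega$ and $g.$ The form $g$ is positive definite for a positive tetrahedron and negative definite for a negative one.
\end{lemma}

\begin{proof}
In the coordinates $(v_1,v_2),$
$$g=\begin{pmatrix}c_1+c_3&c_3\\ c_3&c_2+c_3\end{pmatrix},\qquad
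J=\begin{pmatrix}c_3&c_2+c_3\\ -c_1-c_3&-c_3\end{pmatrix}.$$
Both determinants equal $c_1c_2+c_2c_3+c_3c_1,$ which is $1$ because $a_1+a_2+a_3\in\pi\Z.$ Hence $J$ preserves $\omega,$ and $J^2=-1$ since $J$ has trace zero. It follows that $J$ preserves $g=\omega(J\,\cdot\,,\cdot\,).$ The form $g$ is definite, with the sign of
$$c_1+c_3=\frac{\sin(\alpha_1+\alpha_3)}{\sin\alpha_1\sin\alpha_3}.$$
This is positive if $\alpha_1+\alpha_3=\pi-\alpha_2$ and negative if $\alpha_1+\alpha_3=2\pi-\alpha_2.$
\end{proof}


\subsection{The signature on a Lagrangian subspace}

Now take $n_+$ positive and $n_-$ negative tetrahedra. Let $P$ be the direct sum of their planes, and let $\omega,$ $g$ and $J$ denote the direct sums of the above structures. Thus $g$ has signature $(2n_+,2n_-).$

\begin{lemma}\label{lem:signature}
Let $W\subset P$ be a Lagrangian subspace for $\omega,$ and let $2d=\dim(W\cap JW).$ Then the restriction of $g$ to $W$ has $n_+-d$ positive eigenvalues, $n_--d$ negative eigenvalues and nullity $2d.$ In particular, if $g$ is positive definite on $W,$ then $n_-=0.$
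\end{lemma}

\begin{proof}
A vector $u$ is $g$--orthogonal to $W$ if and only if $\omega(Ju,W)=0,$ that is, $Ju\in W.$ So the $g$--orthogonal space of $W$ is $JW,$ and the radical of $g|_W$ is the $J$--invariant subspace $R=W\cap JW.$ The $g$--orthogonal space of $R$ is $W+JW.$ Since $R$ is $g$--isotropic of dimension $2d,$ the form induced on $(W+JW)/R$ has signature $(2n_+-2d,\,2n_--2d).$ This space is the orthogonal direct sum of $W/R$ and $JW/R,$ and $J$ is an isometry between the two summands. Each therefore has signature $(n_+-d,\,n_--d).$
\end{proof}


\section{Volume maximisation}
\label{sec:max}

In this section and the next, $M$ is a closed, oriented, triangulated \emph{pseudo-manifold}: a connected space obtained from $n$ oriented tetrahedra by pairing all faces through orientation reversing affine maps. Its vertex links are closed surfaces of any genus. We call the triangulation \emph{simplicial} if it is a simplicial complex.

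We use the notation of \cite{LTY}. The set of normal quadrilaterals is $Q$; each one faces a pair of opposite edges of its tetrahedron. The orientation gives a cyclic permutation $\tau$ of the three quadrilaterals in each tetrahedron. The number $i(q,e)\in\{0,1,2\}$ counts the edges facing $q$ which are identified to the edge $e$ of $M.$


\subsection{Angle assignments}

An \emph{angle assignment} is a vector $a\in\R^Q$ whose three coordinates in each tetrahedron have sum in $\pi\Z.$ Its \emph{edge sums} and its \emph{volume} are
$$\Theta_e(a)=\sum_{q\in Q} i(q,e)\,a_q,\qquad \vol(a)=\sum_{q\in Q}\Lambda(a_q).$$
Let $P\subset\R^Q$ be the space of vectors whose coordinates sum to zero in each tetrahedron. Ordering the quadrilaterals of each tetrahedron by $\tau$ gives the symplectic form $\omega$ on $P$ and the map $\iota\colon\R^Q\to P.$ Put
$$T=\{v\in P\mid \Theta_e(v)=0\text{ for every edge }e\}.$$

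An \emph{angle space} is an affine space $A=a+T,$ where $a$ is an angle assignment. The edge sums are constant on $A.$ Since $T$ is defined over the rationals, $T\cap\pi\Z^Q$ is a lattice in $T.$ The volume is invariant under this lattice, so it attains a maximum on $A.$

A \emph{circle-valued angle structure} in the sense of \cite{Lu} is the reduction modulo $2\pi$ of an angle assignment with tetrahedron sums in $\pi+2\pi\Z$ and edge sums in $2\pi\Z.$ The space of these structures is therefore a union of images of angle spaces.

The following is the relation of Neumann and Zagier \cite{NZ}. We include its short proof.

\begin{lemma}\label{lem:NZ}
For each edge $e,$ define $\varepsilon_e\in P$ by $(\varepsilon_e)_q=i(\tau q,e)-i(\tau^2q,e).$ Then $\varepsilon_e\in T,$ and $T$ contains a Lagrangian subspace of $P.$
\end{lemma}

\begin{proof}
A tetrahedron has twelve ordered pairs of edges $(f',f)$ such that $f'$ faces some $q$ and $f$ faces $\tau q.$ The two edges of each pair span a face, and the orientation preserving symmetries permute the twelve pairs transitively. So either $f$ follows $f'$ in the oriented boundary of that face for all twelve pairs, or it precedes $f'$ for all twelve. Up to an overall sign, the number
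$$\Theta_{e'}(\varepsilon_e)=\sum_q i(q,e')\big(i(\tau q,e)-i(\tau^2q,e)\big)$$
thus counts how often $e$ follows $e'$ in the boundary of a face of a tetrahedron, minus how often it precedes $e'.$ The face pairings reverse orientation, so the contributions of paired faces cancel. Hence $\varepsilon_e\in T.$

By (\ref{eq:iota}), $\omega(\varepsilon_e,v)=\Theta_e(v).$ So the $\varepsilon_e$ span the $\omega$--orthogonal space of $T,$ which is therefore contained in $T.$ Any Lagrangian subspace containing this isotropic subspace lies in $T.$
\end{proof}


\subsection{Degenerate tetrahedra}

\begin{definition}\label{def:flexible}
The triangulation is flexible if for any two distinct quadrilaterals $q$ and $q',$ the linear forms $v\mapsto v_q$ and $v\mapsto v_{q'}$ are linearly independent on $T.$
\end{definition}

In the language of \cite{Lu}, the triangulation is not 2--angle rigid. The translation into normal surface theory used in the introduction is Corollary 2.4 there; our proofs do not need it.

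\begin{lemma}\label{lem:simplicial}
A simplicial triangulation is flexible.
\end{lemma}

\begin{proof}
For fixed $q,$ the function $e\mapsto(\varepsilon_e)_q$ is non-zero exactly on the four edges which $q$ meets. In a simplicial complex these edges determine the tetrahedron containing $q,$ and then $q$ itself. Distinct quadrilaterals thus give non-zero functions with distinct supports, and two such functions are linearly independent. As all $\varepsilon_e$ lie in $T,$ the lemma follows.
\end{proof}

The next result is due to Luo (\cite{Lu}, Theorems 1.1 and 3.2).

\begin{lemma}[Luo]\label{lem:luo}
If the triangulation is flexible, then no tetrahedron is degenerate at a maximum of the volume on an angle space.
\end{lemma}

\begin{proof}
Let $a$ be a maximum and $D=\{q\mid a_q\in\pi\Z\}.$ Since $\Lambda(x)=-x\ln|2x|+x+O(x^3)$ near zero, for each $v\in T$ we have
$$\vol(a+tv)-\vol(a)=-t\ln|t|\sum_{q\in D}v_q+t\,\varphi(v)+O(t^2),$$
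where $\varphi(v)$ is the sum of $-\sum_{q\in D}v_q\ln|v_q|$ and a linear form in $v.$ The left hand side is non-positive for both signs of $t.$ So the coefficient of $t\ln|t|$ vanishes, and then so does $\varphi(v).$

Suppose that $q_0\in D.$ By flexibility, the equations $v_q=0$ define distinct hyperplanes in $T.$ Choose a point on the hyperplane of $q_0$ and on no other. At this point, the term $v_{q_0}\ln|v_{q_0}|$ is not differentiable, whilst all other terms of $\varphi$ are smooth. This contradicts $\varphi\equiv0.$
\end{proof}


\subsection{Negative tetrahedra}

The following is the main step. It holds for every triangulation.

\begin{proposition}\label{pro:max}
Among the maxima of the volume on an angle space $A,$ let $a$ be one with the greatest number of degenerate tetrahedra. Then no tetrahedron is negative at $a.$
\end{proposition}

\begin{proof}
Write $P=P'\oplus P'',$ where $P'$ and $P''$ belong to the tetrahedra which are non-degenerate and degenerate at $a$ respectively. We may assume $P'\ne0.$ In each degenerate tetrahedron, select one quadrilateral $q$ with $a_q\in\pi\Z.$ Let $L\subset P''$ be the subspace on which the selected coordinates vanish. It is a sum of one line from each plane, so it is Lagrangian in $P''.$ Put
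$$A_0=a+\big(T\cap(P'\oplus L)\big)\subset A.$$
The tetrahedra which are degenerate at $a$ remain so throughout $A_0,$ and they contribute nothing to the volume. Forgetting their coordinates therefore maps $A_0$ onto an affine space $A'$ to which the volume descends.

The direction $T'$ of $A'$ is the projection of $T\cap(P'\oplus L)$ to $P'.$ By Lemma~\ref{lem:NZ}, $T$ contains a Lagrangian subspace $W$ of $P.$ The projection of $W\cap(P'\oplus L)$ is the symplectic reduction of $W$ with respect to the coisotropic subspace $P'\oplus L.$ Hence $T'$ contains a Lagrangian subspace of $P'.$

Remove from $A'$ all points which have a coordinate in $\pi\Z,$ and let $C$ be the component of the remainder which contains the image of $a.$ This is a bounded, open, convex polytope in $A'.$ On $C,$ the volume is smooth and each tetrahedron has constant sign. A point of $\partial C$ lifts to a point of $A$ with more degenerate tetrahedra than $a,$ and such a point is not a maximum. By compactness,
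$$\max_{\partial C}\vol<\vol(a).$$

It follows that for each sufficiently small linear form $h$ on $T',$ regarded as a function on $A',$ the maximum of $\vol-h$ on $\overline{C}$ is attained at a point $b\in C.$ There $d\vol=h$ and the Hessian of the volume is negative semi-definite. By Sard's theorem, we may choose $h$ to be a regular value of $d\vol\colon C\to (T')^*.$ The Hessian at $b$ is then negative definite. So the form $g$ at $b$ is positive definite on a Lagrangian subspace of $P'.$ By Lemma~\ref{lem:signature}, no tetrahedron is negative at $b,$ and hence none is negative at $a.$
\end{proof}


\subsection{The size of the maximum}

We bound the maximum from below by averaging against a Riesz product, a classical device from the theory of lacunary series \cite{Zy}.

\begin{lemma}\label{lem:riesz}
If the triangulation is flexible, then the maximum of the volume on each angle space $A$ is at least $n/16.$
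\end{lemma}

\begin{proof}
Choose $B\subset Q$ so that the forms $v_q,$ $q\in B,$ are a basis of $T^*.$ By Lemma~\ref{lem:NZ}, $|B|\ge n.$ Let $\langle\,\cdot\,\rangle$ denote the mean over the torus $A/(T\cap\pi\Z^Q).$ For $\eta\in\Z^Q,$ the mean of $e^{2i\eta\cdot a}$ is zero unless the form $\eta\cdot v$ vanishes on $T.$ Consider the positive function
$$F(a)=\prod_{q\in B}\big(1+\tfrac12\sin2a_q\big)=\sum_{\eta\in\{-1,0,1\}^B}f_\eta\,e^{2i\eta\cdot a}.$$
Here $|f_\eta|=4^{-|\eta|},$ where $|\eta|$ is the number of non-zero entries of $\eta.$ Distinct $\eta$ give distinct forms on $T.$ In particular $\langle F\rangle=1,$ so the maximum of the volume is at least $\langle F\vol\rangle.$ We compute this mean from the Fourier series (\ref{eq:lob}).

If $q\in B,$ then $\langle F\sin2ma_q\rangle$ is $\frac14$ for $m=1$ and zero for $m\ge2.$ So $\langle F\Lambda(a_q)\rangle=\frac18.$

If $q\notin B,$ then $\langle F\sin 2ma_q\rangle$ vanishes unless $mv_q=\eta\cdot v$ on $T$ for some $\eta\in\{-1,0,1\}^B,$ and in that case its absolute value is at most $4^{-|\eta|}.$ Flexibility gives $|\eta|\ge2.$ The non-zero coefficients of $v_q$ in the basis are then $\pm1/m,$ so at most one value of $m$ contributes. Hence $\langle F\Lambda(a_q)\rangle\ge-\frac1{32}.$

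There are at most $2n$ quadrilaterals outside $B,$ and so
$\langle F\vol\rangle\ge\frac n8-\frac{2n}{32}=\frac n{16}.$
\end{proof}


\section{The geometry of solutions}
\label{sec:solutions}


\subsection{The associated cone metric}

The next lemma is the argument of Casson and Rivin, in the form for cone metrics used by Luo and Yang \cite{LY}.

\begin{lemma}\label{lem:metric}
Let $a$ be a critical point of the volume on an angle space, and suppose that all tetrahedra are positive at $a.$ Then the associated ideal tetrahedra glue to a complete hyperbolic cone metric on $M\setminus M^{(0)}$ of volume $\vol(a).$ Each vertex link inherits a Euclidean cone metric, and the cone angle along $e$ is congruent to $\Theta_e(a)$ modulo $\pi.$
\end{lemma}

\begin{proof}
Let $\alpha_q\in(0,\pi)$ be the dihedral angles. The vector $(\ln\sin\alpha_q)$ annihilates $T.$ So there are real numbers $l_e,$ one for each edge, and $c_\sigma,$ one for each tetrahedron, such that
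\begin{equation}\label{eq:lagrange}
\ln\sin\alpha_q=c_\sigma+\frac12\sum_e i(q,e)\,l_e\qquad\text{for each }q\text{ in }\sigma.
\end{equation}

Choose horospheres at the four vertices of the ideal tetrahedron $\sigma,$ and let $l_{ij}$ be the signed distances between them. The horocyclic arc at vertex $i$ in the face $ijk$ has length $\exp\frac12(l_{jk}-l_{ij}-l_{ik})$; see \cite{Pe}. By the sine law, the three numbers $\sin\alpha_q$ are proportional to the numbers $\exp\frac12(l_{ij}+l_{km}),$ where $ij$ and $km$ are the edges facing $q.$ Comparing with (\ref{eq:lagrange}), the six differences between the $l_{ij}$ and the corresponding $l_e$ have the same sum on each pair of opposite edges. They are therefore of the form $w_i+w_j.$ After moving the horospheres, we may assume that each $l_{ij}$ equals the corresponding $l_e.$

Realise each face pairing by the isometry which matches the ideal vertices. Three horocycles in an ideal triangle are determined by their mutual signed distances, so the horocycles match as well. In particular, the return map around an edge is the identity on that edge. The result is a cone metric with cone angle $\sum_q i(q,e)\alpha_q$ along $e.$ Shrink all horoballs by the same large amount. The horospherical triangles then close up to a Euclidean cone surface around each vertex. These surfaces cut off complete cusps and leave a compact set, so the metric is complete.
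\end{proof}

We can now state the general form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $M$ be a closed, oriented, triangulated pseudo-manifold with $n$ tetrahedra, and let $A$ be an angle space.
\begin{enumerate}
\item Some maximum of the volume on $A$ has no negative tetrahedron.
\item If the triangulation is flexible, then at every maximum all tetrahedra are positive. They glue to a complete hyperbolic cone metric on $M\setminus M^{(0)}$ of volume at least $n/16,$ whose cone angles are congruent modulo $\pi$ to the edge sums of $A.$
\end{enumerate}
\end{theorem}

The proof is assembled in Section~\ref{sec:proofs}.


\subsection{The tangent space at a solution}

Let $Z=(z_q)$ be a solution of (\ref{eq:thurston}) without flat tetrahedra, where $z_{\tau q}=1/(1-z_q),$ and put $a=\arg Z.$ We consider two settings. In each, the linearised equations define a Lagrangian subspace $W$ of $P.$
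\begin{enumerate}[(a)]
\item Suppose that $M$ is a closed 3--manifold, and let $W=T.$ In general $\dim T=n+\chi(M)$ (\cite{Lu}, Corollary 2.3). So here $\dim T=n,$ and $T$ is Lagrangian by Lemma~\ref{lem:NZ}.
\item Suppose that all vertex links are tori. Choose an essential simple closed curve on each, and assume that $Z$ has trivial holonomy along these curves. The logarithmic holonomy of a curve is an integer linear form in the $\log z_q,$ and its angular holonomy is the same form in the $a_q.$ Let $W\subset T$ be the common kernel of these forms. Neumann and Zagier showed that these forms and the $\Theta_e$ span an $n$--dimensional isotropic subspace of $P^*$ (\cite{NZ}, Section 2; see also \cite{Ch}). Thus $W$ is Lagrangian.
\end{enumerate}
Let $d(Z)$ be the complex dimension of the space of first order deformations of $Z$ which preserve (\ref{eq:thurston}) and, in case (b), the holonomies of the chosen curves.

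\begin{proposition}\label{pro:index}
In both settings, $a$ is a critical point of the volume on $a+W.$ The Hessian has $n_--d(Z)$ positive eigenvalues, $n_+-d(Z)$ negative eigenvalues and nullity $2d(Z).$
\end{proposition}

\begin{proof}
By the sine law, $|z_q|=|\sin a_{\tau q}|/|\sin a_{\tau^2q}|.$ That is,
\begin{equation}\label{eq:modulus}
\ln|Z|=\iota(\ln|\sin a|),
\end{equation}
and (\ref{eq:iota}) gives $d\vol(v)=-\omega(\ln|Z|,v)$ for $v\in P.$ Taking absolute values in the equations satisfied by $Z$ shows that $\ln|Z|\in W.$ Since $W$ is Lagrangian, $d\vol$ vanishes on $W.$

The arguments are local real coordinates on the space of non-flat shapes. By (\ref{eq:modulus}) and (\ref{eq:gJ}), a variation $v\in P$ of the arguments changes $\log Z$ by $Jv+iv.$ This satisfies the linearised equations if and only if both $v$ and $Jv$ lie in $W.$ Hence $2d(Z)=\dim(W\cap JW),$ and Lemma~\ref{lem:signature} applies to the Hessian $-g.$
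\end{proof}


\section{Proofs}
\label{sec:proofs}


\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}

Part (1) of Theorem~\ref{thm:general} is Proposition~\ref{pro:max}. Suppose that the triangulation is flexible. By Lemma~\ref{lem:luo}, no maximum has a degenerate tetrahedron. So Proposition~\ref{pro:max} applies to every maximum and shows that all tetrahedra are positive there. The volume is smooth at such a point, which is therefore critical. Lemma~\ref{lem:metric} gives the cone metric, and Lemma~\ref{lem:riesz} bounds its volume. This proves part (2).

For Theorem~\ref{thm:main}, we may assume that $M$ is connected. The triangulation is flexible by Lemma~\ref{lem:simplicial}. Apply part (2) to the angle space $A=T,$ whose edge sums are zero. The resulting cone angles are positive multiples of $\pi.$ Since the horospherical triangles close up isometrically, the shape parameters around an edge of cone angle $k\pi$ have product $(-1)^k.$ \qed


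\subsection{Proof of Corollary~\ref{cor:luo}}

A circle-valued angle structure of maximal volume lifts to a maximum on an angle space with edge sums in $2\pi\Z.$ Theorem~\ref{thm:general} gives a complete cone metric with cone angles $k_e\pi,$ where the $k_e$ are positive integers. The link of a vertex is a Euclidean cone sphere. By the Gau\ss--Bonnet formula,
$$\sum(2-k_e)=4,$$
where the sum is over the edge ends at that vertex. Each term is at most one, so at least four ends have $k_e=1.$ Around these edges the product of the shape parameters is $-1.$

The holonomy $\rho\colon\pi_1(M\setminus M^{(1)})\to\PSL$ of the cone metric sends a meridian of $e$ to the identity if $k_e$ is even, and to an involution if $k_e$ is odd. By Selberg's lemma, the image of $\rho$ has a torsion-free normal subgroup of finite index. Its preimage defines a finite cover of $M\setminus M^{(1)}.$ This extends to a branched cover of triangulated pseudo-manifolds, with branching index one over the edges with $k_e$ even and two over the others. All cone angles in the cover are multiples of $2\pi,$ so the lifted shapes solve (\ref{eq:thurston}). \qed


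\subsection{Proof of Theorem~\ref{thm:index}}

By Proposition~\ref{pro:index}, it suffices to show that $d(Z)=\nu$ in part (1) and that $d(Z)=0$ in part (2), where the chosen curves are the meridians.

Developing the tetrahedra yields a representation $\rho$ and an equivariant map $D$ from the vertices of the lifted triangulation to $\C P^1$ (\cite{LTY}, Section 4.5). The shapes are the cross-ratios of the values of $D.$ Each step of this construction finds a fourth point from three distinct points and a cross-ratio, so it also works over $\C[t]/(t^2).$ A first order deformation of $Z$ therefore gives first order deformations $\rho_t$ and $D_t.$ We use the Calabi--Weil rigidity theorem \cite{We}: every first order deformation of the holonomy of a closed hyperbolic 3--manifold is given by conjugation.

In part (1), $\rho_t$ is a representation of $\pi_1(M),$ so we may assume that $\rho_t=\rho.$ The deformation of $Z$ then comes from an equivariant infinitesimal motion of the vertices. Since $\pi_1(M)$ acts freely on the lifted vertices, these motions form a complex vector space of dimension $\nu.$ Each of them gives a first order deformation of $Z.$ If a motion preserves all cross-ratios, then on each tetrahedron it agrees with an element of $\mathfrak{sl}_2(\C).$ Adjacent tetrahedra share three vertices, so this element is the same for all tetrahedra. It is then fixed by $\rho(\pi_1(M)),$ and hence zero. Thus $d(Z)=\nu.$

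In part (2), $\rho_t$ is a representation of the fundamental group of the link complement. Fix a lifted ideal vertex, and choose coordinates in which $D_t$ sends it to $\infty.$ The corresponding meridian is trivial under $\rho,$ and the deformation preserves its logarithmic holonomy. So it acts under $\rho_t$ by $x\mapsto x+tb$ for some $b\in\C.$ A longitude is loxodromic under $\rho,$ so it acts by $x\mapsto\lambda_tx+c_t$ with $|\lambda_0|\ne1.$ These two maps commute, which forces $b=0.$ Hence $\rho_t$ factors through $\pi_1(M),$ and we may again assume that $\rho_t=\rho.$ Each value of $D_t$ is now a fixed point of a constant loxodromic transformation, so $D_t=D.$ Thus $d(Z)=0.$ \qed


\end{document}
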